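# The logarithmic mixing rule for the dielectric response of large random RC networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

The paper proves two theorems on the logarithmic mixing rule, which asserts that a random resistor-capacitor (RC) network with a proportion $p$ of capacitors has a conductivity proportional to $(i\omega)^p$. When the sizes of the components are spread log-uniformly over a large ratio $K$, the rule holds in modulus and in phase, for every $p$ and in every dimension $d\ge2$. The error is a negative power of $K$, and the frequency window extends between two explicit powers of $K$ fixed by the percolation threshold. For identical components on the square lattice and $p\neq1/2$, the rule is instead a strict one-sided bound, at real contrasts up to 24 and at all sufficiently large contrasts.

## 1. Introduction

Composites of a conducting and an insulating phase commonly show a power law over several decades of frequency, known as the Universal Dielectric Response [1]. In a network model with a proportion $p$ of capacitors, this law is usually described by Lichtenecker's logarithmic mixing rule [2] for the conductivity, the permittivity and the phase:

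$$\sigma\propto(i\omega RC)^p,\qquad \varepsilon=\sigma/i\omega\propto(i\omega)^{p-1},\qquad \arg\sigma=p\pi/2. \tag{1}$$

The support for Eq. (1) is mostly numerical. Almond and Vainas [3] compared it with simulated networks, and McCullen et al. [4] tested its robustness. Almond et al. [5] obtained an exponent close to $p$ from effective medium and semi-empirical spectral arguments. Aouaichia and Bouamrane [6] reported agreement at $p=0.4$, $0.5$ and $0.6$ for 1056 square networks of $2\times10^6$ identical components. Duality gives the rule exactly on the square lattice at $p=1/2$ [7]. For other $p$, the weak disorder expansion of Luck [8] departs from it at third order in the contrast, and Bruno and Golden [9] derived bounds from such expansions.

For broadly distributed conductances, Ambegaokar et al. [10] argued that transport is controlled by the bonds at the percolation threshold. This picture, developed in [11, 12], is the physical idea behind Theorem 1 below. Its rigorous form [13] gives only the leading order of $\log\sigma$, which is too coarse to establish Eq. (1) at a given frequency. Armstrong et al. [14] recently bounded the homogenization length at high contrast, but this does not give the value of $\sigma$.

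In this work, Eq. (1) is proved for broadly distributed components, for every $p$ and $d\ge 2$, over arbitrarily many decades and with a vanishing relative error (Theorem 1). For the network of [6], the sign of the error in the rule is determined simultaneously for all $p$, at moderate and at high contrast (Theorem 2).

## 2. The RC Network Model and the Method of Calculation

### 2.1 Principle of the calculation

Each bond $e$ of $\mathbb Z^d$ is a capacitor with probability $p\in(0,1)$ and a resistor with probability $q=1-p$. It also has a size $K^{U_e}$, where $K\ge1$ and $U_e$ is uniform on $[0,1]$. All these choices are independent. The size is a geometrical factor, such as area over length. In units of $1/R$ the admittances are

$$a_e=K^{U_e}\ \text{(resistor)},\qquad a_e=hK^{U_e}\ \text{(capacitor)},\qquad h=i\omega RC. \tag{2}$$

The network of [6] has $d=2$ and $K=1$. Positive values of $h$ describe the Laplace transform of the transient response, or a mixture of two kinds of resistor.

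Consider first any i.i.d. conductances $a_e$ bounded above and away from zero. Orient the bonds along the coordinate axes. For a stationary field $F$ on the bonds, let $\langle F\rangle$ be the sum of $\mathbb EF_e$ over the $d$ bonds leaving the origin. Let $\xi_e$ equal 1 in the first direction and 0 in the others. Let $\mathcal G$ be the $L^2$ closure of the gradients of stationary square integrable functions on the sites.

Let $Y_n$ be the admittance of a cube of side $n$ between two opposite faces. The homogenization theorem [15] states that, almost surely,

$$n^{2-d}Y_n\to\sigma[a]=\min_{F\in\xi+\mathcal G}\langle aF^2\rangle. \tag{3}$$

Every $F\in\xi+\mathcal G$ sums to zero around closed paths. The minimizer $E$ is the unique element of $\xi+\mathcal G$ whose current $J=aE$ is orthogonal to $\mathcal G$. It is the gradient of a potential $u$ satisfying Kirchhoff's equations. We write $\theta=\sqrt a\,E$, so that $\theta_e^2$ is the power dissipated in $e$.

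For complex $h\notin(-\infty,0]$, the admittance $Y_n=\sum a_e|\nabla u|_e^2$ is analytic and nonzero, and its argument lies between $0$ and $\arg h$. Vitali's theorem extends the almost sure convergence in Eq. (3) to all these $h$ at once. The limit $\sigma(h)=\sigma_p(h)$ is the same for almost every sample. The function $\log\sigma(\mathrm e^t)$ is analytic for $|\operatorname{Im}t|<\pi$, with imaginary part between $0$ and $\operatorname{Im}t$. On the real axis its derivative lies in $[0,1]$, by Eq. (3). Exchanging the two phases gives

$$\sigma_p(h)=h\,\sigma_q(1/h). \tag{4}$$

### 2.2 Characteristics of random networks

Below, $A$ and $c$ are positive constants that may change from line to line. Distances are in the maximum norm, and $p_c$ is the bond percolation threshold of $\mathbb Z^d$. The following known facts are used.

- **(F1) Currents.** For positive conductances, if both ends of $e$ lie in a finite set of sites, then $|J_e|\le\sum|J_f|$, summed over the bonds $f$ leaving that set. This follows by applying Kirchhoff's current law to the sites of the set whose potential is at least that of the higher end of $e$.
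- **(F2) Percolation.** Below $p_c$, the cluster radius has an exponential tail. Above $p_c$, there is a unique infinite cluster $S$ [16], and for $d\ge3$ sufficiently thick slabs percolate [17]. The probability that two sites $y,z$ lie in $S$ at graph distance more than $A|y-z|$ in $S$ is at most $A\mathrm e^{-c|y-z|}$ [18].
- **(F3) Hypercontractivity.** Let $L\ge0$ be the graph Laplacian of the path $\{1,\dots,M\}$, with the uniform measure. Its log-Sobolev constant is at least $c/M^2$. Hence, for fixed $s>0$, any tensor power of $\mathrm e^{-sL}$ is a contraction from $L^2$ to $L^r$ with $r=2+c/M^2$ [19].
- **(F4) Square lattice.** For $d=2$ and $K=1$, duality gives $\sigma_p(h)\sigma_q(h)=h$ [7]. The mean conductivity of the $n\times n$ torus tends to $\sigma$ [20]. For $p<p_c=1/2$, the second moment of the cluster size is at most $A(1/2-p)^{-b}$ for some $b\ge1$ [16].
- **(F5) Noise sensitivity.** For $d=2$ and $p=1/2$, the crossing of a rectangle of fixed shape has probability bounded below [16], and the sum of the squared influences of its bonds tends to zero as it grows. For any events with the latter property, the Fourier–Walsh weight on degrees $1,\dots,N$ tends to zero for each $N$. Also $\|F\|_4^2\le3^N\|F\|_2^2$ for $F$ of degree at most $N$ [21].

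### 2.3 Reduction to the critical bonds

Let $V_e$ be independent and uniform on $[0,1]$, and put $v_c=1-p_c$. Fix rational numbers $0<v_-<v_c<v_+<1$. In this subsection the constants depend only on $d$ and $v_\pm$.

**Proposition.** *Let $0\le v_1\le v_-$, $v_+\le v_2\le1$ and $B\ge1$. Let $m:[0,1]\to(0,\infty)$ be nondecreasing, with $\log m$ $B$-Lipschitz on $[v_1,v_2]$. Let $\bar m$ equal $m$ on this interval, $m(v_1)$ below it and $m(v_2)$ above it. Then*

$$\frac1{1+\delta}\le\frac{\sigma[m(V)]}{\sigma[\bar m(V)]}\le1+\delta,\qquad \delta=AB^{8d}\left(\frac{m(v_1)}{m(v_-)}\mathbf 1_{v_1>0}+\frac{m(v_+)}{m(v_2)}\mathbf 1_{v_2<1}\right). \tag{5}$$

For the rest of this subsection, $a=\bar m(V)$ and $\bar\sigma=\sigma[a]$, and $E,J,\theta,u$ refer to this network. The main difficulty is that the dissipation could concentrate in rare regions where the percolation geometry is atypical. Lemma 1 excludes this.

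Choose an integer $M$ with $B\le M\le AB$ such that $Mv_\pm$ are integers. Write $V_e=(j_e-\zeta_e)/M$, with $j_e$ uniform on $\{1,\dots,M\}$ and $\zeta_e$ independent and uniform on $(0,1)$. The events $V_e>v_\pm$ depend only on $j_e$. For stationary fields define

$$\|F\|_r^2=\big\langle\,\mathbb E(|F|^r\mid\zeta)^{2/r}\big\rangle,$$

so that $\|F\|_2^2=\langle F^2\rangle$.

**Lemma 1.** *With $r=2+c/M^2$, one has $\|\theta\|_r^2\le A\bar\sigma$.*

This is an estimate of Meyers type [22] in which the gain depends only on $B$. The proof uses a conjugation in the manner of Combes and Thomas [22], carried out in the disorder variables.

*Proof.* Let $L_e$ be the Laplacian of (F3) acting on $j_e$. Put $s=1/100$ and $P=\bigotimes_e\mathrm e^{-sL_e}$. The operator $P$ is a self-adjoint contraction that fixes constants and commutes with translations. It therefore maps $\mathcal G$ and $\xi+\mathcal G$ into themselves.

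Changing $j_e$ by one changes $\log a_e$ by at most one. The tridiagonal operators $L_e^\pm=a_e^{\pm1/2}L_ea_e^{\mp1/2}$ thus have norm at most $2+2\sqrt{\mathrm e}<6$. Define an operator on stationary fields by $(\hat aF)_e=\hat a_eF_e$, where

$$\hat a_e=\mathrm e^{sL_e}a_e\mathrm e^{-sL_e}=a_e^{1/2}\big(\mathrm e^{sL_e^-}\mathrm e^{-sL_e^+}\big)a_e^{1/2}.$$

The middle factor differs from the identity by at most $\mathrm e^{12s}-1<1/2$ in norm. The Lax–Milgram lemma gives $\hat E\in\xi+\mathcal G$ with $\hat a\hat E\perp\mathcal G$. Since $\hat E-E\in\mathcal G$,

$$\tfrac12\langle a\hat E^2\rangle\le\langle\hat E\,\hat a\hat E\rangle=\langle E\,\hat a\hat E\rangle\le\tfrac32\,\bar\sigma^{1/2}\langle a\hat E^2\rangle^{1/2}.$$

Hence $\langle a\hat E^2\rangle\le9\bar\sigma$.

By construction $P\hat a_e=a_eP$. It follows that $aP\hat E=P\hat a\hat E$ is orthogonal to $\mathcal G$, and uniqueness gives $E=P\hat E$. Consequently

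$$\theta_e=P\big(\mathrm e^{sL_e}\mathrm e^{-sL_e^+}a_e^{1/2}\hat E_e\big).$$

The field in parentheses has squared $L^2$ norm at most $A\bar\sigma$. Applying (F3) for each fixed $\zeta$ finishes the proof. ∎

Call a random kernel $\kappa(e,f)\in[0,1]$ *short-ranged* if $\mathbb E(\kappa(e,f)\mid\zeta)\le A\mathrm e^{-c|e-f|}$. Define $r'$ by $1/r'=(1/2+1/r)/2$. If stationary fields satisfy $|F_e|\le\sum_f\kappa(e,f)|G_f|$ with such a kernel, then

$$\|F\|_{r'}\le AM^{2d}\|G\|_r,\qquad\|F\|_2\le AM^{2d}\|G\|_{r'}. \tag{6}$$

To see this, put $1/k=1/2-1/r'=1/r'-1/r$, so that $k\le AM^2$. Since $\kappa^k\le\kappa$, the conditional $L^k$ norms of $\kappa(e,f)$ sum over $f$ to at most $Ak^d$. Conditional Hölder, Minkowski's inequality and stationarity then give Eq. (6). The same argument applies when $F$ is a function on sites.

Let $S$ be the infinite cluster of the bonds with $V_e>v_-$.

**Lemma 2.** *Consider the random walk from $x$ with conductances $w(V_e)$, where $w\ge0$ is bounded and measurable (a walk at an isolated site stays there). Conditionally on $\zeta$, the probability that it reaches distance $\ell$ from $x$ without visiting $S$ is at most $A\mathrm e^{-c\ell}$, uniformly in $w$.*

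*Proof.* For $d=2$ the dual percolation is subcritical. Outside an event of probability $A\mathrm e^{-c\ell}$, a circuit of $S$ therefore surrounds $x$ within distance $\ell$.

For $d\ge3$ we adapt the slab argument of [23]. Fix a thickness for which slabs percolate. To reach distance $\ell$, the walk must enter at least $c\ell-1$ consecutive disjoint slabs in one of the $2d$ directions. Its path up to the first entry into a slab, together with the bonds of the earlier slabs, is independent of the bonds inside that slab. Each entry point therefore has conditional probability at least $c$ of lying in an infinite cluster of its slab, and hence in $S$. ∎

We also need a consequence of (F2). Outside an event of probability $A\mathrm e^{-c\ell}$,

$$\text{any two sites of }S\text{ within distance }\ell\text{ of }x\text{ are joined in }S\text{ by at most }A\ell\text{ bonds.} \tag{7}$$

Indeed, both sites can be joined to a site of $S$ at distance $2\ell$ from $x$, and a union bound applies. This event does not depend on $\zeta$.

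**Lemma 3.** *One has $\|J\|_{r'}^2\le AM^{4d}m(v_+)\bar\sigma$ and $\|E\|_{r'}^2\le AM^{4d}\bar\sigma/m(v_-)$.*

*Proof.* If $V_e\le v_+$, then $|J_e|\le m(v_+)^{1/2}|\theta_e|$. Otherwise $e$ lies in a subcritical cluster of bonds with $V>v_+$, and every bond leaving that cluster has $V\le v_+$. By (F1) and (F2), in both cases
$$|J_e|\le m(v_+)^{1/2}\sum_f\kappa(e,f)|\theta_f|$$
with a short-ranged $\kappa$. Eq. (6) and Lemma 1 give the first bound.

For the second bound, run independent walks with conductances $a$ from the two ends of $e$ until they hit $S$. By Lemma 2, for almost every network they do hit $S$, and their maximal displacements have all moments. The potential $u$ is harmonic. It grows at most polynomially, because $E$ is stationary and square integrable. By optional stopping, $E_e$ is the mean potential difference between the two hitting points.

Join these points by a shortest path in $S$, and let $\kappa(e,f)$ be the probability, given the network, that this path uses $f$. Since $a\ge m(v_-)$ on $S$,
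$$|E_e|\le m(v_-)^{-1/2}\sum_f\kappa(e,f)|\theta_f|.$$
The kernel is short-ranged by Lemma 2 and Eq. (7), so Eq. (6) and Lemma 1 apply again. ∎

*Proof of the Proposition: upper bound.* If $v_2=1$, then $m(V)\le a$ and there is nothing to prove. Otherwise call a bond *high* if $V_e>v_2$. Let $\psi(x)$ be the mean of $u$ over the high cluster of $x$, minus $u(x)$. This function is stationary, and $|\psi(x)|$ is at most the sum of $|J_f|/m(v_2)$ over the bonds of that cluster. High clusters lie inside the subcritical clusters with $V>v_+$. Eq. (6) thus shows that $\psi\in L^2$ and

$$\|\nabla\psi\|_2\le AM^{2d}\|J\|_{r'}/m(v_2).$$

The field $E+\nabla\psi$ vanishes on high bonds, and $m(V)\le a$ on all other bonds. Using $J\perp\nabla\psi$, $a\le m(v_2)$ and Lemma 3, we obtain

$$\sigma[m(V)]\le\langle a(E+\nabla\psi)^2\rangle=\bar\sigma+\langle a(\nabla\psi)^2\rangle\le\bar\sigma\Big(1+AM^{8d}\frac{m(v_+)}{m(v_2)}\Big).$$

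*Lower bound.* If $v_1=0$, then $m(V)\ge a$. Otherwise call a bond *low* if $V_e\le v_1$. We reroute the current so that it avoids the low bonds.

Let $\mathcal N(x)$ be the cluster of $x$ formed by the bonds that are not low. Define a path $\Gamma_x$ from $x$ to $S$ as follows, breaking ties in a translation invariant way.

- If $\mathcal N(x)$ is infinite, it contains $S$. Take a self-avoiding path in $\mathcal N(x)$ from $x$ to $S$ that lies in the smallest possible box centered at $x$.
- If $\mathcal N(x)$ is finite, take a self-avoiding path in it to its lexicographically first site. Continue along a shortest lattice path to $S$, the same for all sites of the cluster.

Suppose that $\mathcal N(x)$ reaches distance $\ell$ but contains no path from $x$ to $S$ within that distance. Then the walk with $w(v)=\mathbf 1_{v>v_1}$ almost surely reaches distance $\ell$ without visiting $S$, so Lemma 2 bounds the probability of this event. With $w=1$, the same lemma bounds the distance from any site to $S$. The radius of $\Gamma_x$ therefore has an exponential tail, conditionally on $\zeta$.

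For a low bond $e=(x,y)$, let $Z^e$ be the unit circulation along $e$, then $\Gamma_y$, then a shortest path in $S$, and then $\Gamma_x$ reversed. We have $|Z^e_f|\le6$. By Eq. (7), the indicator that this closed path visits $f$ is short-ranged. Put

$$Z=\sum_{e\ \mathrm{low}}J_eZ^e.$$

Since $J_e=m(v_1)E_e$ on low bonds, Eq. (6) shows that the sum converges absolutely, with

$$\|Z\|_2\le AM^{2d}m(v_1)\|E\|_{r'}.$$

The paths $\Gamma_x$ use low bonds only in the continuations attached to finite clusters. The total coefficient of such a continuation in $Z$ is the net current entering its cluster, which is zero. Hence $J-Z$ vanishes on all low bonds.

Let $F\in\xi+\mathcal G$. Then $\sum_fZ^e_fF_f=0$ for each $e$. Exchanging the roles of $e$ and $f$ by stationarity gives $\langle ZF\rangle=0$. Since $a\le m(V)$ on the bonds that are not low,

$$\bar\sigma^2=\langle(J-Z)F\rangle^2\le\big\langle(J-Z)^2/a\big\rangle\,\langle m(V)F^2\rangle.$$

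Finally $\langle ZE\rangle=0$ and $a\ge m(v_1)$, so Lemma 3 gives

$$\big\langle(J-Z)^2/a\big\rangle=\bar\sigma+\langle Z^2/a\rangle\le\bar\sigma\Big(1+AM^{8d}\frac{m(v_1)}{m(v_-)}\Big).$$

Minimizing over $F$ completes the proof. ∎

## 3. Results and discussion

### 3.1 Broadly distributed components

Write $\omega RC=K^T$ and define

$$T_+=\min\Big(\frac{1-p_c}{q},\frac{p_c}{p}\Big),\qquad T_-=\min\Big(\frac{1-p_c}{p},\frac{p_c}{q}\Big),$$

$$D(T)=\min\big(1-p_c+pT,\ 1-p_c-qT,\ p_c-pT,\ p_c+qT\big),\qquad D_\pm(T)=\min(\pm T,1)-T_\pm.$$

The function $D$ is positive exactly when $-T_-<T<T_+$.

**Theorem 1.** *Let $d\ge2$, $0<p<1$ and $0<\eta<1$. There is $K_0$ such that the following hold for all $K\ge K_0$ and all $\omega>0$, with $h=i\omega RC$.*

*i. If $D(T)\ge\eta$, then*

$$\left|\log\frac{\sigma(h)}{\sigma(1)\,h^p}\right|\le K^{-(D(T)-\eta)/2}. \tag{8}$$

*ii. If $D_\pm(T)\ge\eta$, then*

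$$\left|\log\frac{\sigma(h)}{\sigma(K^{\pm1})\,(hK^{\mp1})^{\alpha_\pm}}\right|\le K^{-(D_\pm(T)-\eta)/2}. \tag{9}$$

*Here $\alpha_+=1$ if $p>p_c$ and $\alpha_+=0$ if $p<p_c$, while $\alpha_-=0$ if $q>p_c$ and $\alpha_-=1$ if $q<p_c$.*

*Proof.* Choose $v_\pm$ within $\eta\min(p,q)/4$ of $v_c$.

*Step 1: real $h=K^T$.* Let $m_h$ be the quantile function of the conductances in Eq. (2). Where the ranges of the two phases overlap, $\log_Ka_e$ has distribution function $qx+p(x-T)=x-pT$. Therefore

$$m_h(v)=h^pK^v=h^pm_1(v)\quad\text{for }v\in[v_1,v_2],$$

with $v_1=\max(qT,-pT)$ and $v_2=1-\max(pT,-qT)$.

We have $D(T)=\min(v_c-v_1,v_2-v_c)$. If $D(T)\ge\eta/2$, the Proposition applies to both $m_h$ and $h^pm_1$, with the same $\bar m$ and with $B=\log K$. It gives $\delta\le A(\log K)^{8d}K^{-D(T)+\eta/4}$. Put $\varphi(t)=\log\sigma(\mathrm e^t)-\log\sigma(1)-pt$. For large $K$ and $t=T\log K$,

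$$|\varphi(t)|\le K^{-(D(T)-\eta/2)}\qquad\text{whenever }D(T)\ge\eta/2. \tag{10}$$

For part ii, let $T>0$ and $\tau=\min(T,1)$. If $p=p_c$, then $T_+=1$ and the statement with the plus sign is empty. There remain two cases.

- If $p<p_c$, then $m_h(v)=K^{v/q}=m_K(v)$ on $[0,q\tau]$, and $q\tau-v_c=qD_+(T)$.
- If $p>p_c$, then $m_h(v)=hK^{1-(1-v)/p}=(h/K)m_K(v)$ on $[1-p\tau,1]$, and $v_c-(1-p\tau)=pD_+(T)$.

At a jump of $m_h$ we choose its value so that these identities hold. The Proposition, with $B=\log K/\min(p,q)$, gives Eq. (10) with $D_+$ in place of $D$ and with $\varphi$ equal to the logarithm in Eq. (9). The case of $D_-$ follows from Eq. (4).

*Step 2: imaginary $h$.* The argument is the same in the three cases, so we write $D$ for the relevant function, which is 1-Lipschitz. Put $t_0=\log(\omega RC)$ and $\delta_0=K^{-(D(T)-\eta/2)}\le1$. Eq. (10) gives

$$|\varphi(t)|\le\delta_0\,\mathrm e^{|t-t_0|}$$

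for real $t$ with $|t-t_0|\le\log(1/\delta_0)$. The bound extends to all real $t$ because $|\varphi'|\le1$ there.

Fix $y\in(\pi/2,\pi)$ with $1-\pi/(2y)\ge1/2-\eta/8$. The imaginary part of $\varphi$ is bounded by $\pi$ on $|\operatorname{Im}t|<\pi$. Hence $|\varphi'|\le A$ and $|\varphi(t)|\le A(1+|t-t_0|)$ on $0\le\operatorname{Im}t\le y$. The three-lines theorem, applied to $\varphi(t)\mathrm e^{-(t-t_0)^2}$, gives

$$|\varphi(t_0+i\pi/2)|\le A\,\delta_0^{\,1-\pi/(2y)}\le AK^{-(D(T)-\eta)/2-\eta/8}.$$

For large $K$ the factor $K^{-\eta/8}$ absorbs $A$. ∎

The real part of Eq. (8) gives the power laws for the conductivity and the permittivity, and its imaginary part gives the constant phase $p\pi/2$. Part ii shows that the exponent $T_+$ is sharp when $p\ne p_c$, and that $T_-$ is sharp when $q\ne p_c$. Beyond these ends the phase tends to $0$ or $\pi/2$.

On the square lattice $T_\pm=1/(2\max(p,q))$. For the proportions $p=0.4$ and $p=0.6$ of [6], the window runs from $\omega RC=K^{-5/6}$ to $K^{5/6}$, up to factors $K^{o(1)}$. Inside it the phase tends to $36^\circ$ and $54^\circ$ respectively.

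On a fixed range of frequencies, the shape of the size distribution does not matter.

**Corollary.** *Let $U_e$ have any bounded law with a continuous positive density near the point $u_c$ where $\mathbb P(U_e>u_c)=p_c$. Then $\sigma(h)/(\sigma(1)h^p)\to1$ as $K\to\infty$, locally uniformly for $h\notin(-\infty,0]$.*

*Proof.* Fix a real $t=\log h$ and $\epsilon>0$. Choose $v_1<v_-<v_c<v_+<v_2$ so close together that the density varies by a factor at most $1+\epsilon$ near the corresponding quantiles. For large $K$ and $v\in[v_1,v_2]$, the mean value theorem gives

$$\log m_h(v)-\log m_1(v)=\frac{p\rho_2}{q\rho_1+p\rho_2}\,t,$$

where $\rho_1,\rho_2$ are values of the density in that range. This differs from $pt$ by at most $\epsilon|t|$. The Proposition applies to both functions with $B=O(\log K)$ and $\delta\to0$. Comparing $\bar m_h$ with $\bar m_1$ in Eq. (3) gives $\limsup|\varphi(t)|\le\epsilon|t|$. Let $\epsilon\to0$ and apply Vitali's theorem. ∎

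### 3.2 Identical components

**Theorem 2.** *Let $d=2$ and $K=1$. There is a number $h_0$, independent of $p$, such that for $1<h\le24$ and for $h\ge h_0$,*

$$\sigma_p(h)<h^p\quad\text{if }0<p<\tfrac12,\qquad\sigma_p(h)>h^p\quad\text{if }\tfrac12<p<1.$$

*Proof.* By duality the two inequalities are equivalent, and $\sigma_{1/2}(h)=\sqrt h$.

Work on the $n\times n$ torus. Let $W=\min_\psi\sum_ea_e(\xi+\nabla\psi)_e^2$ and $\sigma_n=\mathbb EW/n^2$. For a bond $f$, the superscripts $+$ and $-$ denote the networks with $a_f=h$ and $a_f=1$. Since $E^+-E^-$ is a gradient, $W^\pm=\sum_ea_e^\pm E_e^+E_e^-$. Consequently

$$W^+-W^-=(h-1)E_f^+E_f^-,\qquad\sum_e(\theta_e^+-\theta_e^-)^2=(\sqrt h-1)^2E_f^+E_f^-\le W^+-W^-. \tag{11}$$

With $\langle\cdot\rangle=n^{-2}\sum_f\mathbb E$, Russo's formula and the minimum principle give

$$\partial_p\sigma_n=(h-1)\langle E_f^+E_f^-\rangle,\qquad\partial_h\sigma_n=p\langle(E_f^+)^2\rangle,\qquad\sigma_n-h\,\partial_h\sigma_n=q\langle(E_f^-)^2\rangle. \tag{12}$$

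Formulas of this kind are used in [24] to bound the derivative in $p$ from above. Here we need lower bounds.

*Case $1<h\le24$.* Let $g$ be the conductance between the ends of $f$ when $f$ is removed. Thévenin's theorem gives $E_f^+=zE_f^-$ with $z=(g+1)/(g+h)$. For unit conductances, Foster's theorem gives $g=g_n=(n^2+1)/(n^2-1)$. By monotonicity, $g_n\le g\le hg_n$ in general. Thus $z$ lies in a deterministic interval $[z_1,z_2]$, with $z_1\to2/(h+1)$ and $z_2\to(h+1)/(2h)$ as $n\to\infty$. The inequality $(z-z_1)(z_2-z)\ge0$ yields

$$(z_1+z_2)E_f^+E_f^-\ge(E_f^+)^2+z_1z_2(E_f^-)^2.$$

Put $t=\log h$ and $\Phi=\log\sigma_n-pt$. Averaging and using Eq. (12), we obtain

$$\partial_p\Phi+\gamma(t)\Big(\frac1q-\frac1p\Big)\partial_t\Phi\ge2\gamma(t)-t-o(1),\qquad\gamma(t)=\frac{2\sinh t}{\cosh t+3}. \tag{13}$$

The error tends to zero locally uniformly in $(p,t)$, because $|\partial_t\Phi|\le1$.

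The sign of $2\gamma-t$ is that of

$$\frac{4\sinh t-t\cosh t-3t}{t^3}=\frac16-\sum_{k\ge2}\frac{(2k-3)\,t^{2k-2}}{(2k+1)!},$$

which decreases in $t$. At $h=24$ we have $2\gamma=2300/721>3.19>\log24$. Hence $2\gamma(t)>t$ on $(0,\log24]$.

Given $p_1>1/2$ and $t_1$ in this interval, solve $dt/dp=\gamma(t)(1/q-1/p)$ backwards from $(p_1,t_1)$ to $p=1/2$. The solution stays in $(0,t_1]$. Integrating Eq. (13) along it and letting $n\to\infty$ gives

$$\log\sigma_{p_1}(\mathrm e^{t_1})-p_1t_1\ge\int_{1/2}^{p_1}\big(2\gamma(t(p))-t(p)\big)\,dp>0.$$

*Case of large $h$, away from the threshold.* Take $p<1/2$. Let $\psi(x)$ be the mean first coordinate of the capacitor cluster of $x$, minus the first coordinate of $x$. Then $\xi+\nabla\psi$ vanishes on the capacitors, so

$$\sigma_p(h)\le1+\langle(\nabla\psi)^2\rangle\le1+8\,\mathbb E\,(\text{cluster diameter})^2.$$

For $p\le1/4$, counting paths bounds the right side by $1+Ap$, which is less than $h^p$ for large $h$. Put $\lambda=1/(5b)$, with $b$ from (F4). For $1/4\le p\le1/2-h^{-\lambda}$, the right side is at most $1+Ah^{1/5}<h^p$.

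*Case of large $h$, near the threshold.* It remains to treat $1/2-h^{-\lambda}\le p\le1/2$. We show that $\partial_p\log\sigma_n\ge2\log h$ there for all large $n$. Integration from $p$ to $1/2$ then gives $\sigma_p(h)\le h^{2p-1/2}<h^p$ for $p<1/2$.

Let $\Lambda_k$ be the set of bonds in the square annulus between radii $\ell_k=10^k$ and $5\ell_k$. These sets are disjoint. Put $\mathcal D_k(F)=\sum_{f\in\Lambda_k}\mathbb E(F^+-F^-)^2$. Below, sums over $e$ run over the two bonds leaving the origin. Eq. (11) and translation invariance give

$$\sigma_n=\sum_e\mathbb E\theta_e^2,\qquad\partial_p\sigma_n\ge\sum_k\sum_e\mathcal D_k(\theta_e), \tag{14}$$

where $k$ ranges over annuli that fit in the torus.

Let $O_k$ be the event that both of the following hold:

- the four rectangles forming the annulus between $\ell_k$ and $2\ell_k$ are crossed lengthwise by capacitors;
- the four dual rectangles forming the annulus between $3\ell_k$ and $4\ell_k$ are crossed lengthwise by duals of resistors.

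On $O_k$, the bond $e$ dissipates little. If $e$ is a resistor, the maximum principle bounds $|E_e|$ by the sum of $|E_f|$ along a surrounding circuit of capacitors. If $e$ is a capacitor, (F1) bounds $|J_e|$ by the sum of $|J_f|$ over a surrounding cut of resistors. In both cases $|\theta_e|\le h^{-1/2}\sum_{f\in\Lambda_k}|\theta_f|$, so

$$\mathbb E[\theta_e^2\mathbf 1_{O_k}]\le A\ell_k^4h^{-1}\sigma_n. \tag{15}$$

Next we show that a function which is small on $O_k$ must have a large $\mathcal D_k$. A related use of noise sensitivity appears in [25]. At $p=1/2$, (F5) and the Harris inequality give $\mathbb P(O_k)\ge c_0>0$. The influence of a bond on $O_k$ is at most the sum of its influences on the eight crossings, so the Fourier statement of (F5) applies to $O_k$. We claim that for each $H>0$ there is $k_0$ such that, at $p=1/2$,

$$\mathbb EF^2\le\frac4{c_0}\,\mathbb E[F^2\mathbf 1_{O_k}]+\frac1H\,\mathcal D_k(F) \tag{16}$$

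for all $k\ge k_0$ and all functions $F$ of the bonds in $\Lambda_k$.

To prove this, we may assume $\mathbb EF^2=1$ and $\mathcal D_k(F)\le H$. Let $F_N$ be the part of $F$ of degree at most $N$. Choose $N$ so that $\mathbb E(F-F_N)^2\le H/(4N)\le c_0/100$. The function $F_N^2$ has degree at most $2N$ and $L^2$ norm at most $3^N$. By (F5), its covariance with $\mathbf 1_{O_k}$ tends to zero as $k\to\infty$, uniformly in $F$. Thus $\mathbb E[F_N^2\mathbf 1_{O_k}]\ge c_0/2$ for large $k$. The triangle inequality gives $\mathbb E[F^2\mathbf 1_{O_k}]\ge c_0/4$, which proves Eq. (16).

Now let $|p-1/2|\le h^{-\lambda}$, $k\ge k_0$ and $\ell_k\le h^{\lambda/3}$. The annulus has at most $Ah^{2\lambda/3}$ bonds. For large $h$, the probabilities of each of its configurations at $p$ and at $1/2$ differ by a factor at most 2. Eq. (16) therefore holds at $p$ with its right side multiplied by 4. Apply it to $\theta_e$ with the other bonds frozen, average over them, and use Eq. (15). Since $\ell_k^4/h\le h^{4\lambda/3-1}\to0$, we obtain

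$$\sum_e\mathcal D_k(\theta_e)\ge H\sigma_n/8.$$

For large $h$ there are at least $(\lambda/8)\log h$ admissible values of $k$. Eq. (14) gives $\partial_p\log\sigma_n\ge(H\lambda/64)\log h$, and the choice $H=128/\lambda$ completes the proof. ∎

Since $\sigma$ is analytic and $\sigma(1)=1$, Theorem 2 implies that for $p\ne1/2$ the infinite version of the network in [6] satisfies Eq. (1) on no interval of frequencies. The agreement reported there can only be approximate. Moreover, $H$ was arbitrary in the last step. At high contrast, the rule therefore underestimates the sensitivity of $\log\sigma$ to $p$ near $1/2$ by an unbounded factor.

## 4. Conclusions

The logarithmic mixing rule has been proved for large random RC networks with broadly distributed component sizes, for every proportion of capacitors and in every dimension $d\ge2$. The conductivity increases as $\omega^p$, the permittivity decreases as $\omega^{p-1}$, and the phase is $p\pi/2$, with an error that is a negative power of the spread $K$. The ends of the power law region are determined by $p$, $K$ and $p_c$.

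For identical components on the square lattice and $p\ne1/2$, the true conductivity lies strictly on the side of the rule that favors the majority phase, at contrasts up to 24 and at all large contrasts. The thresholds $K_0$ and $h_0$ are not explicit, and the inequality for $24<h<h_0$ remains unproved.
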